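\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{The Topology of a Typical Interval of the Permutation Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\EZ}{EZ}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
We show that, with one explicit exception, almost all intervals of the permutation pattern poset have arbitrarily complicated topology. Fix a permutation $\sigma$ and a finite simplicial complex $K$, and choose $\pi$ uniformly among the permutations of length $n$. With probability tending to $1$, either $\sigma=1$ and $\pi$ has both an increasing and a decreasing adjacency, in which case $[\sigma,\pi]$ is contractible, or an iterated suspension of $K$ is a homotopy retract of $[\sigma,\pi]$. In the second case the homology of $K$ occurs at least $\exp(n^{1/30})$ times in that of the interval. So a typical interval has torsion of any prescribed order and far more homology than it has normal occurrences. The proportion of intervals that are homotopy equivalent to a wedge of spheres tends to $(1-1/e)^2$ if $\sigma=1$, and to $0$ for every other $\sigma$.
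\end{abstract}

\section{Introduction}
A permutation $\pi$ \emph{contains} a permutation $\sigma$, written $\sigma\le\pi$, if some subsequence of $\pi$ is ordered in the same way as $\sigma$. Such a subsequence is an \emph{occurrence} of $\sigma$. For instance, $352$ and $452$ are occurrences of $231$ in $34152$. Containment turns the set of permutations into a poset $\mathcal P$. To an interval $[\sigma,\pi]$ of $\mathcal P$ one attaches the simplicial complex $\Delta(\sigma,\pi)$ of chains in its interior $(\sigma,\pi)$. The reduced Euler characteristic of this complex is the \emph{M\"obius function} $\mu(\sigma,\pi)$.

Wilf \cite{Wilf} asked for the M\"obius function of $\mathcal P$. Formulas are known for layered permutations \cite{SV}, for separable permutations \cite{BJJS}, and for intervals with a fixed number of descents \cite{SmiDes}. Like Bj\"orner's formula for subword order \cite{Bjo90}, they count special occurrences called \emph{normal}. Smith \cite{Smi} proved a formula for all intervals,
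\begin{equation}\label{eq:smith}
\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}\NE(\sigma,\pi)+\sum_{\lambda\in[\sigma,\pi)}\mu(\sigma,\lambda)\EZ(\lambda,\pi),
\end{equation}
in which $\NE$ counts normal occurrences and $\EZ(\lambda,\pi)$ records how the occurrences of $\lambda$ cover $\pi$. He raised the question of how the second term is related to the topology of the interval. It was later shown that $|\mu(1,\pi)|$ can be large \cite{JKKT,Mar}, and that $\mu(1,\pi)=0$ whenever $\pi$ has opposing adjacencies, which happens with limiting probability $(1-1/e)^2$ \cite{BJKM}.

Less is known about the topology. Questions about the homology and homotopy type of $\Delta(\sigma,\pi)$, in particular about when it is a wedge of spheres, appear in \cite[Question 31]{BJJS} and \cite[Section 5]{Ste}. Some families of intervals are shellable, and hence are wedges of spheres \cite{McSt,SmiDes}. The closest earlier result to ours is that of McNamara and Steingr\'imsson \cite{McSt}: for fixed $\sigma$, almost all intervals $[\sigma,\pi]$ are not shellable. Their proof finds a disconnected subinterval, which says nothing about the homotopy type of the whole interval. We know of no published interval of $\mathcal P$ with torsion in its homology.

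We answer these questions for almost all intervals, in the same sense as \cite{McSt}. Theorem~\ref{thm:main} states that for any fixed $\sigma$ and any finite complex $K$, a suspension of $K$ is a homotopy retract of almost every $\Delta(\sigma,\pi)$, and that its homology occurs at least $\exp(|\pi|^{1/30})$ times. The only exception is that $\sigma=1$ and $\pi$ has opposing adjacencies, and then the interval is contractible. The theorem does not determine the Euler characteristic, so it remains open how often $\mu(\sigma,\pi)$ vanishes.

The homology we find comes from the second term of \eqref{eq:smith}. When all adjacencies of $\pi$ have length one, $\EZ(\lambda,\pi)$ is the M\"obius function of the poset of proper subsets of $\pi$ that contain $\lambda$. We build a pattern $\lambda$ of bounded length for which this poset carries a copy of $K$ that survives in $\Delta(\sigma,\pi)$. Planting a small configuration in $\pi$ is not enough for this, because \emph{every} letter of $\pi$ has to take part in an occurrence of $\lambda$. So we find a small set of letters that avoids $\lambda$ but contains it once any one of almost all the other letters is added. This is close in spirit to the witnesses used for saturation of $0$--$1$ matrices \cite{FK,Ber}. The complexes of increasing subsequences studied in \cite{CLM,MM} are different objects, and they are always wedges of spheres \cite{CLM}.

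In Section~\ref{sec:defn} we fix terminology and prove some short combinatorial and topological lemmas. In Section~\ref{sec:main} we give a criterion for an interval to have a given retract and show that a random permutation satisfies it. In Section~\ref{sec:app} we deduce the consequences for torsion, wedges of spheres and normal occurrences.

\section{Definitions and Preliminaries}\label{sec:defn}
It is convenient to treat permutations as sets of points.

\begin{defn}
A \emph{point set} is a finite subset $S$ of the plane in which no two points share a coordinate. It determines a permutation $\pat(S)$, its \emph{pattern}. An \emph{occurrence} of $\lambda$ in $S$ is a subset with pattern $\lambda$. An \emph{order embedding} is an injection of point sets that preserves the order of both coordinates. We write $S+q$ and $S-q$ for adding and removing a point.

Two points of $S$ form a \emph{bond} if they are consecutive in both coordinates. As in \cite{Smi}, an \emph{adjacency} is a maximal set of points linked by bonds. A permutation has \emph{opposing adjacencies} if it has an increasing bond and a decreasing bond.
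\end{defn}

\begin{ex}
The bonds of $3416752$ are $34$ and $67$, so it does not have opposing adjacencies. Deleting $7$ creates a decreasing bond.
\end{ex}

We use the following fact \cite[Lemma 3.1]{McSt}:
\begin{equation}\label{eq:run}
\pat(S-q)=\pat(S-q')\ \Longrightarrow\ q\text{ and }q'\text{ lie in the same adjacency of }S.
\end{equation}

Call a permutation of length $n$ \emph{spread} if it and its inverse both have the following property. For no $r$ with $2\le r\le n/10$ are there $r$ consecutive letters, each of which differs by at most $r$ from the letter just before them or the letter just after them.

\begin{lem}\label{lem:spread}
A uniformly random permutation of length $n$ is spread with probability $1-O(1/n)$. Let $\Pi$ be a spread point set of size $n$. Suppose that $S\subseteq\Pi$ contains every bond of $\Pi$ and meets every set of more than $n/10$ points that are consecutive in one coordinate. Then the points of $\Pi\setminus S$ can be added to $S$ one at a time so that none is in a bond when it is added.
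\end{lem}
\begin{proof}
The probability of not being spread is at most $2n\sum_{2\le r\le n/10}(4r/(n-2))^r=O(1/n)$.

For the second claim it suffices to add one point. Suppose that every $q\in\Pi\setminus S$ forms a bond of $S+q$ with some $p(q)\in S$. Let $r\le n/10$ be the length of a longest run of points of $\Pi\setminus S$ that are consecutive in one coordinate. The ranks of $q$ and $p(q)$ differ by at most $r$ in both coordinates. If $r=1$ they form a bond of $\Pi$, contrary to the hypothesis. If $r\ge2$ then, for each $q$ in a longest run, $p(q)$ is one of the points flanking the run. This contradicts that $\Pi$ is spread.
\end{proof}

\subsection{The Topology of a Poset}
We identify a poset with its complex of chains, write $\Sigma$ for suspension and $*$ for join, and put $\Sigma\emptyset=S^0$. We use two standard facts, see \cite[Section 10]{Bjo95}.
\begin{itemize}
\item A poset $P$ is contractible if there are an order preserving $f\colon P\to P$ and a $p_0\in P$ with $p\ge f(p)\le p_0$ for all $p$, or with $p\le f(p)\ge p_0$ for all $p$.
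\item By Quillen's fibre lemma, an order preserving map $g\colon Z\to P$ is a homotopy equivalence if every $g^{-1}(P_{\ge p})$ is contractible.
\end{itemize}
We call a map \emph{split} if it has a left homotopy inverse. Its source is then a \emph{homotopy retract} of its target. The map $\emptyset\to\emptyset$ is split.

\begin{lem}\label{lem:collapse}
Let $g\colon Z\to P$ be order preserving, with $g^{-1}(p)=\{z\}$ and $Z\setminus\{z\}$ contractible. Then $Z\simeq\Sigma(Z_{<z}*Z_{>z})$. If the restrictions $Z_{<z}\to P_{<p}$ and $Z_{>z}\to P_{>p}$ are split, then so is $g$.
\end{lem}
\begin{proof}
Collapsing the chains that miss $z$, or that miss $p$, to a point gives a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
Z&\longrightarrow&P\\
\downarrow&&\downarrow\\
\Sigma(Z_{<z}*Z_{>z})&\longrightarrow&\Sigma(P_{<p}*P_{>p}).
\end{array}
\end{equation}
The left map collapses a contractible subcomplex, so it is a homotopy equivalence. Joins and suspensions of split maps are split.
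\end{proof}

For a family $\cA$ of point sets, $\cA_{<S}$ denotes the poset of members of $\cA$ that are properly contained in $S$.

\begin{lem}\label{lem:extend}
Let $F_0\subsetneq U\subsetneq S=U+q$. Let $\cA$ be an upwards closed family of supersets of $F_0$ that includes $U$ and $F_0+q$, and whose members all have patterns greater than $\alpha$. Suppose that $q$ shares an adjacency of $S$ with no other point of $S\setminus F_0$. Then $\cA_{<S}\simeq\Sigma\cA_{<U}$. If $\pat\colon\cA_{<U}\to(\alpha,\pat U)$ is split, then so is $\pat\colon\cA_{<S}\to(\alpha,\pat S)$.
\end{lem}
\begin{proof}
By \eqref{eq:run}, $U$ is the only member of $\cA_{<S}$ with pattern $\pat U$. The relations $A\subseteq A+q\supseteq F_0+q$ contract $\cA_{<S}\setminus\{U\}$. Apply Lemma~\ref{lem:collapse} with $z=U$.
\end{proof}

\section{The Main Result}\label{sec:main}
Throughout this section $\sigma$ is a fixed permutation and $K$ is a fixed nonempty finite simplicial complex. We begin with a criterion that produces retracts of $\Delta(\sigma,\pi)$.

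\subsection{Systems of Occurrences}
\begin{defn}\label{def:system}
Let $\Pi$ be a point set and let $\lambda>\sigma$. A \emph{$\lambda$-system} in $\Pi$ consists of:
\begin{itemize}
\item a subset $U=C\sqcup F\sqcup\{m_1,\dots,m_N\}\sqcup T$ with $|F|\ge|\lambda|$;
\item a nonempty family $\cO$ of nonempty subsets of $T$;
\item sets $C=B_0\subset B_1\subset\dots\subset B_N$ with $m_j\in B_j\setminus B_{j-1}\subseteq F+m_j$.
\end{itemize}
With $B_\infty=U\setminus(B_N\cup T)$, we require the following.
\begin{enumerate}[(S1)]
\item $C$ is an occurrence of $\lambda$ and contains an occurrence $C_0$ of $\sigma$. The points of $C\setminus C_0$ can be added to $C_0$ one at a time so that none, when added, shares an adjacency with a point added earlier.
\item $F+q$ contains $\lambda$ for every $q\in\Pi\setminus(C\cup F\cup T)$. The occurrences of $\lambda$ in $F\cup T$ are the sets $B_\infty\cup O$ with $O\in\cO$.
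\item Every occurrence of $\lambda$ in $U$ other than $C$ is disjoint from $C$. If it includes $m_j$ but none of $m_1,\dots,m_{j-1}$, then it includes $B_j\setminus B_{j-1}$.
\item If $C\subsetneq S\subseteq U$, then every order embedding $S\to U$ fixes each point of $S\cap T$, and each point of $B_j$ whenever $B_j\subseteq S$.
\item The points of $\Pi\setminus U$ can be added to $U$ one at a time so that none is in a bond when it is added.
\end{enumerate}
Let $Y$ be the poset of proper subsets of $T$ that contain a member of $\cO$.
\end{defn}

\begin{prop}\label{prop:system}
Let $\pi=\pat(\Pi)$. A $\lambda$-system in $\Pi$ gives maps $\iota\colon\Sigma^eY\to\Delta(\sigma,\pi)$ and $\varrho\colon\Delta(\sigma,\pi)\to\Sigma^eY$ with $\varrho\iota\simeq\mathrm{id}$, where
\[e=|\pi|-|\sigma|-|F|-|T|+1.\]
If a second $\lambda$-system in $\Pi$, marked by primes, satisfies $F\not\subseteq U'$, then $\varrho'\iota$ is null-homotopic.
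\end{prop}
\begin{proof}
Let $\cA$ be the family of sets $S$ with $C_0\cup F\subseteq S\subseteq\Pi$ that contain $C$, or a member of $\cO$, or a point outside $C\cup F\cup T$. It is upwards closed, and by (S2) its members have patterns greater than $\lambda$.

\emph{Step 1: the interval $(\lambda,\pat U)$.} Let $P$ be the ordinal sum
\[\{\beta_0,\gamma_0\}<\dots<\{\beta_N,\gamma_N\}<Y,\]
in which each $\{\beta_j,\gamma_j\}$ is an antichain, so that $P\cong\Sigma^{N+1}Y$. For $S\subsetneq U$ with $\pat S>\lambda$, consider the statements
\[(b_j)\quad B_j\subseteq S,\qquad\qquad(g_j)\quad S\setminus(C\cup\{m_1,\dots,m_j\})\text{ contains }\lambda.\]
If they hold for all $0\le j\le N$, then $S\supseteq U\setminus T$ by (S2), and we put $\psi(S)=S\cap T\in Y$. Otherwise let $j$ be the first index at which one of them fails. By (S3) the other one holds. We put $\psi(S)=\beta_j$ if $(b_j)$ holds, and $\psi(S)=\gamma_j$ if $(g_j)$ holds.

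We claim that $\psi(S)\le\psi(S')$ whenever there is an order embedding $f\colon S\to S'$. By (S4), $(b_j)$ passes from $S$ to $S'$, and $S\cap T\subseteq S'\cap T$ when $(b_0)$ holds. It remains to see that $(g_j)$ passes to $S'$, given $(b_{j-1})$ when $j\ge1$. Let $A\subseteq S$ be an occurrence that witnesses $(g_j)$.
\begin{itemize}
\item For $j=0$, condition (S4) applied to $f^{-1}$ shows that $f(A)\ne C$. So $f(A)$ is disjoint from $C$.
\item For $j\ge1$, the map $f$ fixes $B_{j-1}$, so $f(A)$ avoids $C$ and $m_1,\dots,m_{j-1}$. If $m_j\in f(A)$, then $B_j\subseteq f(S)$ by (S3). Then $f^{-1}$ fixes $m_j$, so $m_j\in A$, a contradiction.
\end{itemize}
This proves the claim. Hence $\psi$ induces an order preserving map $(\lambda,\pat U)\to P$.

We now apply Quillen's lemma to $\psi\colon\cA_{<U}\to P$. For $S\in\cA_{<U}$, statement $(g_j)$ says that $S$ contains one of $m_{j+1},\dots,m_N$ or a member of $\cO$.
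\begin{itemize}
\item The preimage of $P_{\ge Q}$, for $Q\in Y$, has least element $(U\setminus T)\cup Q$.
\item The preimage of $P_{\ge\beta_j}$ has least element $C\cup F\cup\{m_1,\dots,m_j\}$.
\item The preimage of $P_{\ge\gamma_j}$ is contracted by $S\supseteq S-c\subseteq U-c$, where $c=m_j$ if $j\ge1$ and $c\in C\setminus C_0$ if $j=0$.
\end{itemize}
Therefore $\cA_{<U}\simeq\Sigma^{N+1}Y$, and $\pat\colon\cA_{<U}\to(\lambda,\pat U)$ is split.

\emph{Step 2: the interval $(\lambda,\pi)$.} Apply Lemma~\ref{lem:extend}, with $F_0=C_0\cup F$, along the order given by (S5). This shows that $\cA_{<\Pi}\simeq\Sigma^{|\Pi|-|U|+N+1}Y$ and that $\cA_{<\Pi}\to(\lambda,\pi)$ is split.

\emph{Step 3: the interval $(\sigma,\pi)$.} Let $D=\{A: C_0\subsetneq A\subseteq C\}$. Lemma~\ref{lem:extend}, applied with $F_0=C_0$ along the order in (S1), shows that the sphere $D_{<C}\simeq S^{|\lambda|-|\sigma|-2}$ maps to $(\sigma,\lambda)$ by a split map.

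Let $W=\{S: C_0\cup F\subseteq S\subsetneq\Pi\}$ and $Z=D\sqcup W$. Order each of $D$ and $W$ by inclusion. For $A\in D$ and $S\in W$, put $A<S$ if $A\subseteq S$ or $S\in\cA$. Then $\pat\colon Z\to(\sigma,\pi)$ is order preserving, and only $C$ maps to $\lambda$. Moreover $Z_{<C}=D_{<C}$ and $Z_{>C}=\cA_{<\Pi}$.

For $A\in D_{<C}$, choose $c\in C\setminus A$. The poset $\{S\in W:S>A\}$ is contracted by $S\supseteq S-c\subseteq\Pi-c$. By Quillen's lemma $Z\setminus\{C\}\simeq W$, and $W$ has a least element. So Lemma~\ref{lem:collapse} shows that $Z\simeq\Sigma^eY$ and that $Z\to(\sigma,\pi)$ is split. This defines $\iota$ and $\varrho$, where all left inverses are those obtained from the squares \eqref{eq:square}.

\emph{Step 4: two systems.} Let $U'=U'_0\subset U'_1\subset\dots\subset\Pi$ be the chain given by (S5) for the second system. We have $U'_0\notin\cA$ and $\Pi\in\cA$. Let $j$ be the last index with $U'_j\notin\cA$. For $i>j$ consider the composite
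\[\kappa_i\colon\cA_{<U'_i}\to(\lambda,\pat U'_i)\to\cA'_{<U'_i},\]
whose second map is the left inverse from Step 2. By \eqref{eq:run}, the first map for $i=j+1$ misses $\pat U'_j$, so $\kappa_{j+1}$ factors through a point. By \eqref{eq:square}, each later $\kappa_i$ factors through $\Sigma\kappa_{i-1}$ and is therefore null-homotopic. Finally, $\varrho'\iota$ factors through the suspension of a join with the last $\kappa_i$, so it is null-homotopic too.
\end{proof}

\subsection{The Pattern $\lambda$}
We first encode $K$ in a point set $T$. The way its blocks are locked together is a device familiar from hardness proofs for pattern matching \cite{BBL}.

Let $K'$ be a simplicial complex with at least two facets that is Spanier--Whitehead dual to $K$. Let $G$ be the bipartite graph whose classes $V_1$ and $V_2$ are the vertices and the facets of $K'$, where a vertex is joined to each facet not containing it. List the non-adjacent pairs in $V_1\times V_2$ as $e_1,\dots,e_m$.

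Take disjoint horizontal \emph{layers} numbered $-1,0,1,\dots,m$. For each vertex $\alpha$ of $G$ take a \emph{block} $T_\alpha$ of $m+2$ points. The blocks occupy disjoint ranges of $x$-coordinates, with those of $V_1$ to the left of those of $V_2$. Their heights are as follows.
\begin{itemize}
\item The first and last points of $T_\alpha$ form an increasing pair. This pair lies in layer $0$ if $\alpha\in V_1$ and in layer $-1$ if $\alpha\in V_2$. In these two layers, blocks further to the right lie lower.
\item The $t$-th inner point of each block lies in layer $t$. If $e_t=(\alpha,\beta)$, then from bottom to top this layer holds the points of $V_1-\alpha$, the point of $\beta$, the point of $\alpha$, and the points of $V_2-\beta$.
\end{itemize}
Let $T$ be the union of the blocks, and let $\cO=\{T_\alpha\cup T_\beta:\alpha\beta\text{ is an edge of }G\}$. All members of $\cO$ have the same pattern and the same distribution among the layers. We call this configuration the \emph{test part}.

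\begin{lem}\label{lem:test}
The members of $\cO$ are the only copies of the test part in $T$ that respect the layers. There is an integer $d_0$ such that $\Sigma^eY\simeq\Sigma^{e+d_0}K$ for all large $e$.
\end{lem}
\begin{proof}
An increasing pair in layer $0$ or $-1$ belongs to a single block, and the $m$ points between its ends are the rest of that block. So every copy is some $T_\alpha\cup T_\beta$, and layer $t$ rules out exactly the pair $e_t$.

Discarding incomplete blocks retracts $Y$ onto the poset of proper subsets of $V_1\cup V_2$ that contain an edge. This poset is a deformation retract of the complement of the independence complex of $G$ in the boundary of a simplex. The independence complex is homotopy equivalent to $\Sigma K'$ \cite{NR,Jon}. Indeed, it is the union of the simplex on $V_1$ and the union of the stars of the vertices of $V_2$. The latter union is contractible by the nerve lemma, and the two meet in $K'$. Hence $Y$ is dual to $\Sigma K'$. The claim follows because Spanier--Whitehead duals are unique up to suspension and homotopy equivalence \cite{SW}.
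\end{proof}

\begin{defn}\label{def:template}
A \emph{template} consists of points, grouped into \emph{parts}, and lines. Its points are:
\begin{enumerate}[(i)]
\item Near the origin, a copy of $\sigma$ in which one point is replaced by an increasing bond and, if $|\sigma|\ge2$, a second point by a decreasing bond. Each of these \emph{pairs} is a part, and so is each remaining point.
\item Near $(\frac12,\frac12)$, the test part.
\item The \emph{top triple}, with pattern $231$, its outer points near $(1,-2)$ and its middle point near $(1,3)$. The \emph{bottom triple}, with pattern $312$, its outer points near $(-1,2)$ and its middle point near $(-1,-3)$.
\item The reflections of these two triples in the line $y=x$.
\end{enumerate}
Draw two vertical lines between any two horizontally consecutive points of different parts, and do the same in the other direction. Draw a horizontal line between consecutive layers of the test part. Finally, add a bunch of \emph{extra} vertical lines between one of these pairs of vertical lines, and a bunch of extra horizontal lines likewise, so that there are $g$ lines in each direction.

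The lines cut the plane into \emph{cells} and meet in \emph{nodes}. The test part and the top and bottom triples each lie alone between two consecutive vertical lines. Every other part lies alone between two consecutive horizontal lines. We call this strip the \emph{lane} of the part. A \emph{copy} of the template is its image under increasing maps of the two axes.
\end{defn}

Note that the middle point of the top triple lies above every line, and that no two lanes share a boundary line.

To turn lines into points, take a permutation $\phi$ of length $k$ divisible by $g$. Cut its positions into $g$ equal \emph{bands}, and do the same with its values. A \emph{frame} on a copy of the template is a point set with pattern $\phi$ whose $i$-th band of positions lies very close to the $i$-th vertical line, and similarly for values. Its points therefore lie close to nodes. Let $\lambda$ be the pattern of a template together with a frame. Let $C_0$ consist of the points in (i), less one point of each pair.

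\begin{lem}\label{lem:frame}
Given a template and an integer $M$, the permutation $\phi$ can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item Let $U$ be a union of at most $M$ monotone sets and at most $M$ disjoint occurrences $\Phi_i$ of $\phi$. Suppose that every band of every $\Phi_i$ is consecutive in $U$, in the corresponding coordinate. Then the $\Phi_i$ are the only occurrences of $\phi$ in $U$.
\item The pattern $\lambda$ and the set $C_0$ satisfy (S1).
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\phi$ uniformly at random, with $k\to\infty$. With probability $1-o(1)$ it is spread and has the following three properties.
\begin{enumerate}[(F1)]
\item Any $a$ consecutive positions and $b$ consecutive values share $ab/k+o(k)$ points, uniformly. This follows from Hoeffding's inequality.
\item No two disjoint sets of $j=\lceil k^{0.7}\rceil$ points have the same pattern. Indeed $\binom kj^2/j!\to0$, as in the usual bound for twins in permutations \cite{DGR}.
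\item For no $r$ with $1\le r\le k/(4g)$ are the $r$ points at one end of a band all among the first or last $r$ points of their bands in the other direction. The probability of failure is at most $4g\sum_r(2gr/k)^r=O(1/k)$.
\end{enumerate}
With probability tending to $e^{-2}$ it also has no bond \cite{Wol}. We fix $\phi$ with all these properties and with $k$ large.

By (F2), monotone subsets of $\phi$ have size $o(k)$. Also, an order embedding $f$ of a subset of $\phi$ into $\phi$ moves $o(k)$ points, since among the moved points one can greedily choose a third that form a set disjoint from its image.

(a) Let $f\colon\phi\to U$ be an order embedding. Some $\Phi_i$ receives $\Omega(k)$ points. We identify $\phi$ with this $\Phi_i$. Then $f$ fixes all but $o(k)$ of the points it sends into $\Phi_i$. Any point lying between two fixed points of one band is sent into $\Phi_i$, because bands are consecutive in $U$. So a range of $\Omega(k)$ consecutive positions is sent into $\Phi_i$.

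By (F1), for any fixed $\delta>0$ this range includes fixed points among the lowest $\delta k$ and among the highest $\delta k$ values of every band. So all but $2g\delta k$ points are sent into $\Phi_i$. Hence the set $X$ of points that are not fixed has size at most $k/(4g)$.

Suppose that $p\in X$. No fixed point separates $p$ from $f(p)$ in either coordinate. If $f(p)\in\Phi_i$, then $f(p)\in X$ by injectivity. The points $p,f(p),f^2(p),\dots$ move monotonically, so one of them lies outside $\Phi_i$. Thus, in each coordinate, all the points from $p$ to one end of its band belong to $X$. A longest run of points of $X$ at the end of a band now contradicts (F3). So $X$ is empty.

(b) We first add the frame $\Phi$. Rescale it by ranks to the unit square and choose $s\in C_0$. By (F1), any fixed list of locations in the square can be approximated by points of $\Phi$.

Begin with four points that form the pattern $25314$ with $s$ as its centre, adding them from left to right. None of them shares an adjacency with an earlier one when it is added. Once at least four points of $\Phi$ are present, a vertical or horizontal line meets at least five cells of the grid through them, and at most four of those cells give a bond. So we can add boundedly many further points, none forming a bond with an earlier one, until all gaps between their coordinates are less than $1/20$. Lemma~\ref{lem:spread} then adds the rest of $\Phi$. The presence of $C_0$ does no harm, because the points of an adjacency that lie in a subset stay in one adjacency of that subset.

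It remains to add the points of the template. By (F3) with $r=1$, none of them forms a bond with a frame point. Two of them can form a bond only if they lie in the same cell. For each triple, add the middle point first. For the test part, add the inner points of the first block, then its ends, then the inner points of the second block, then its ends. The only bonds created are the pairs, and each pair includes a point of $C_0$.
\end{proof}

\subsection{Fences}
Copies of the template will account for all points of a random permutation except those in certain thin rectangles. For these we use the following structure.

\begin{defn}
Let $R$ be a rectangle and let $R^+$ be its translate immediately above it. A \emph{fence} for $R$ in a point set $\Pi$ is a sequence
\[v_0,\ u_1,d_1,v_1,\ u_2,d_2,v_2,\ \dots,\ u_r,d_r\]
of points of $\Pi$, with $v_0\in R^+$ and all others in $R$, such that:
\begin{itemize}
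\item two terms form an increasing pair exactly when they are consecutive in the sequence;
\item every point of $\Pi\cap R$ other than the $d_i$ forms an increasing pair with some $d_i$.
\end{itemize}
The points $d_i$ are the \emph{posts} of the fence.
\end{defn}

\begin{lem}\label{lem:fence}
There is a constant $c>0$ with the following property. Let $\Pi$ be a homogeneous Poisson process with mean $A$ in $R$, where $A$ is large, and let $L=\lfloor A^{1/13}\rfloor$. With probability at least $c$ there are at least $c2^L$ fences for $R$, none of which contains all the posts of another.
\end{lem}
\begin{proof}
Scale $R$ to the unit square and let $d_0$ be its top left corner. Fix $\xi\in\{L^{-2},L^{-4}\}^L$ and put $\xi_i=1$ for $i>L$. We choose $d_i$ among the points of $R$ below and to the right of $d_{i-1}$.
\begin{itemize}
\item For odd $i$, it is the highest such point within horizontal distance $\xi_i$ of $d_{i-1}$.
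\item For even $i$, it is the leftmost such point within vertical distance $\xi_i$ of $d_{i-1}$.
\end{itemize}
We stop when there is no such point. Let $d_r$ be the last point chosen, and let $d_{r+1}$ be the bottom right corner. If $r\ge L$, then all the boxes spanned by consecutive $d_i$ are empty. Every other point of $R$ then forms an increasing pair with one of $d_1,\dots,d_r$.

The $i$-th \emph{span} is the range of $x$-coordinates from $d_{i-1}$ to $d_i$ when $i$ is odd, and the range of $y$-coordinates when $i$ is even. Let $s_i$ be its length. We call the distance from $d_{i-1}$ to $d_i$ in the other coordinate the \emph{thickness} of step $i$.

For $1\le i\le r$ let $R_i$ be the product of spans $i$ and $i+1$. Let $R_0$ be the part of $R^+$ above the first span. These rectangles are disjoint from each other and from the region inspected in choosing the $d_i$. For $i\ge1$, a point of $R_i$ forms an increasing pair with $d_i$ and with no other post. A point of $R_0$ forms one with no post. Points of $R_i$ and $R_j$ form decreasing pairs when $|i-j|\ge2$.

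Cut span $i$ into five equal pieces, numbered starting from $d_{i-1}$. Assign pieces $2,3,4,5$ to $u_{i-1},u_i,v_{i-1},v_i$, in that order. This gives each of $u_i$ and $v_i$ a subrectangle of $R_i$ with at least $1/25$ of its area. A point of $R_{i-1}$ and a point of $R_i$ form an increasing pair exactly when the latter comes first along span $i$. So any points chosen in these subrectangles complete a fence.

Call $\xi$ \emph{successful} if all the subrectangles are occupied, $r>L$, $s_i>L^{-2}\xi_i$ for $i\le L+1$, and each of the first $L$ steps has thickness at most $L^{-7}$. A rectangle with sides $\xi_i$ and $L^{-7}$ has mean at least $L^2$. The position of $d_i$ along the range searched is uniform. So the last three conditions fail with probability $O(1/L)$. When they hold, $R_0,\dots,R_L$ all have mean at least $L$.

For $L<i\le r$, let $\mu_i$ be the mean of $R_i$. We claim that $\sum_i\mu_i^{-1/4}$ has bounded expectation, conditionally on the first $L$ steps. Let $A_i$ be the mean of the rectangle below and to the right of $d_i$. Let $E_i$ be independent standard exponential variables and $X_i$ independent uniform variables on $(0,1)$. Then $d_i$ exists exactly when $N_i:=A_{i-1}-E_i>0$, and in that case
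\[A_i=N_iX_i,\qquad\mu_i\ge N_i(1-X_i)(1-X_{i+1}).\]
So it suffices to bound the expectation of $\sum_iN_i^{-1/4}$. We have two estimates.
\begin{itemize}
\item Since $N_{i+1}\le N_iX_i$, the expected number of $i$ with $z/2<N_i\le z$ is at most $2$.
\item Given the past, the probability that $0<N_i\le z$ is at most $e^z-1$ times the probability of stopping at step $i$. So the expected number of such $i$ is at most $e^z-1$.
\end{itemize}
The sum of $(z/2)^{-1/4}\min(2,e^z-1)$ over all integer powers $z$ of $2$ converges, which proves the claim.

We have $1-e^{-\mu/25}\ge\exp(-C\mu^{-1/4})$ for an absolute constant $C$. By the claim and Markov's inequality, each $\xi$ is therefore successful with probability at least $2c$, for an absolute constant $c>0$. Hence, with probability at least $c$, at least $c2^L$ of the sequences $\xi$ are successful.

Finally, suppose that two successful sequences $\xi$ and $\xi'$ first differ at $i$. Then $d_{i-1}=d'_{i-1}$, and the bounds on $s_i$ and $s'_i$ give $d_i\ne d'_i$. Consider the terms of the second fence, other than $d'_i$, that lie below and to the right of $d_{i-1}$. In the direction of the thickness of step $i$, each is at distance at least $s'_{i+1}/5>L^{-7}$ from $d_{i-1}$. So $d_i$ is not in the second fence. By symmetry, $d'_i$ is not in the first.
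\end{proof}

\subsection{Constructing a System}
Fix $s,t\ge1$. Put $I_i=[20i-5,20i+5]$ for $0\le i\le2s$, and define $J_j$ in the same way for $0\le j\le 2t$. These intervals determine vertical and horizontal \emph{strips}, which are separated by \emph{gaps} and cross in \emph{windows} $I_i\times J_j$. The \emph{core} of $I_i$ is $(20i-1,20i+1)$, and similarly for $J_j$. Near $J_1$ we use the \emph{height} $h=100(y-20)$, and we call $\{|h|<35\}$ the \emph{channel} of $J_1$. The channel of $I_1$ is defined by reflection.

We are also given some \emph{marked pairs} of points. Each is centred in a window $I_i\times J_j$ with $i,j$ even, $0<i<2s$ and $0<j<2t$, and no two lie in the same strip. Each is increasing or decreasing, and all are increasing if $\sigma=1$.

We now place copies of the template. Every copy except the last has one \emph{active} part. A strip of a copy is \emph{narrow} if it contains no point or parallel line of any other copy. The lanes of all inactive parts will be narrow. In every copy except the last, the strip from the first to the last extra vertical line will also be narrow. Unspecified coordinates are chosen in the cores indicated and outside the channels.

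\begin{enumerate}[(1)]
\item \emph{Three copies for each vertical gap.} For the gap between $I_i$ and $I_{i+1}$, use the coordinates $(x-20i,h)$. Put
\[a=(4,10),\quad b=(16,-10),\quad p^+=(4.5,70),\quad p^-=(15.5,-70),\]
\[Q_\ell=(1+\ell/2,\,19-\ell/2)\times(-30-10\ell,\,30+10\ell),\qquad\ell=1,2,3.\]
\begin{itemize}
\item The \emph{top copy} has active top triple $a,p^+,b$. The cell containing $a$ and $b$ is $Q_1$, and the highest line is at $h=55$.
\item The \emph{bottom copy} has active bottom triple $a,p^-,b$. The cell containing $a$ and $b$ is $Q_2$, and the lowest line is at $h=-55$.
\item The \emph{fence copy} has the increasing pair active, with cell $Q_3$. The two points of this pair are omitted.
\end{itemize}
All other coordinates lie in the cores of $I_i$, $I_{i+1}$ and $J_1$.
\item \emph{Three copies for each horizontal gap.} These are defined by reflecting (1) in the diagonal, using the reflected triples and $I_1$ in place of $J_1$.
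\item \emph{One copy for each marked pair.} Its active part is the marked pair, and this part has a narrow lane. If the pair is in $I_i\times J_j$, then all other coordinates lie in the cores of $I_{i-1}$, $I_{i+1}$ and $J_j$.
\item \emph{The host copy.} It lies in the cores of $I_1$ and $J_1$. Its active part is the test part, which has a narrow lane and is replaced by the whole of $T$, respecting the layers.
\item \emph{The reference copy.} Its $x$-coordinates lie in cores, and its $y$-coordinates lie in the core of $J_1$. Its first and last extra vertical lines enclose all the other copies. Further extra vertical lines closely flank the extra vertical bunch of each other copy, and each point $p^\pm$ of a horizontal gap. Extra horizontal lines closely flank each point of $T$, and each point $p^\pm$ of a vertical gap.
\end{enumerate}

The number of extra lines needed depends only on $s$, $t$, $T$ and the number of marked pairs, so a suitable template exists. To achieve narrowness, first treat each narrow strip and each marked pair as having width zero. Choose distinct coordinates for distinct objects, moving the stated ones by less than $1/1000$ if necessary. Then open these strips and pairs by a sufficiently small amount.

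Now choose $\phi$ by Lemma~\ref{lem:frame}, with $M$ at least the number of copies, and at least the number of points placed so far plus twice the number of gaps. Put a frame on each copy, so close to its lines that its bands contain no other coordinate and miss the gaps and channels. We call the resulting point set the \emph{design}. Apart from the marked pairs, it lies in windows $I_i\times J_j$ with $i$ or $j$ odd.

The \emph{box} of a vertical gap is the part of that gap between the heights of $b$ and $a$. Boxes and fences for horizontal gaps are defined by reflection. Let $\eta>0$ be so small that moving the design points by at most $\eta$ changes none of the order relations above.

\begin{lem}\label{lem:design}
Let $\Pi$ be a point set in $[-5,40s+5]\times[-5,40t+5]$. Suppose that its points in windows are exactly those of the design, where each marked pair may be shrunk towards its centre and each other point may be moved by at most $\eta$. Choose a fence in $\Pi$ for the box of each gap. Then the union $U$ of the design and these fences satisfies (S1)--(S4), with $T$ and $\cO$ as in Lemma~\ref{lem:test}, and with all posts in $F$.
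\end{lem}
\begin{proof}
We treat vertical gaps, the horizontal ones being symmetric.

\emph{The occurrences of $\lambda$.} Each fence lies in a gap and in a channel, so it meets no band of a frame and no narrow strip. It is also a union of two decreasing sets. By Lemma~\ref{lem:frame}, every occurrence of $\lambda$ in $U$ consists of the frame of one copy together with points in the appropriate cells of that copy. Each inactive part is forced by its narrow lane.

So the reference copy gives a single occurrence $C$, and each copy of type (3) gives a single occurrence. By Lemma~\ref{lem:test}, the host copy gives one occurrence for each member of $\cO$.

Now fix a gap. The points of $U$ with $1<x-20i<19$ are $a$, $b$, $p^\pm$, the fence, and frame points of the three copies in (1). The frame with cell $Q_\ell$ avoids both coordinate ranges of $Q_\ell$, and each $Q_{\ell'}$ lies within one of those two ranges. Hence each $Q_\ell$ contains exactly $a$, $b$ and the fence. Among these points, the increasing pairs are the consecutive terms of
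\begin{equation}\label{eq:path}
a,\ v_0,\ u_1,\ d_1,\ v_1,\ \dots,\ u_r,\ d_r.
\end{equation}
These pairs give all the occurrences that use the frame of the fence copy.

In an occurrence that uses the top frame, the middle point of the triple lies horizontally between $a$ and $b$ and above $h=55$. So it is $p^+$, and the left point of the triple is then $a$. Likewise, every occurrence that uses the bottom frame includes $p^-$ and $b$.

\emph{The sets $B_j$.} List the points $m_j$ as follows. First take one point from each marked pair. Then, gap by gap, take
\[p^+,\ p^-,\ v_0,\ u_1,\ v_1,\ u_2,\ \dots,\ u_r.\]
Let $F$ be the rest of $U\setminus(C\cup T)$. The set $B_j\setminus B_{j-1}$ is:
\begin{itemize}
\item for a marked point, the whole of its copy;
\item for $p^+$, the frame and inactive parts of the top copy, together with $a$ and $p^+$;
\item for $p^-$, the frame and inactive parts of the bottom copy, together with $b$ and $p^-$;
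\item for $v_0$, the frame and inactive parts of the fence copy, together with $v_0$;
\item for $u_i$, the set $\{u_i,d_i\}$;
\item for $v_i$ with $i\ge1$, the set $\{v_i\}$.
\end{itemize}
Then $B_\infty$ is the host copy without $T$. Condition (S1) is Lemma~\ref{lem:frame}(b). The list of occurrences above gives (S3) and the second half of (S2). It also shows that each $F+m_j$ contains $\lambda$.

\emph{The rest of (S2).} A point $q\in\Pi\setminus U$ lies in no window, so it lies in a gap. If $h(q)>57$, it can replace $p^+$ in the top copy. If $h(q)<-57$, it can replace $p^-$ in the bottom copy. Otherwise $q\in Q_3$. It then forms an increasing pair with $a$ if it is above $a$, with $b$ if it is below $b$, and with a post if it is in the box. In every case $F+q$ contains $\lambda$.

\emph{Condition (S4).} Let $f\colon S\to U$ be an order embedding, where $C\subsetneq S$. A point of $S\setminus C$ lies between two consecutive extra vertical lines of the reference copy. No other copy has a point of $U$ between two such lines. So $f$ maps the frame of $C$ to itself, and hence fixes $C$.

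By the flanking lines in (5), $f$ also fixes every point of $T$, every point $p^\pm$ and every frame that $S$ contains. If $S$ contains a frame and one of its parts with a narrow lane, then $f$ fixes that part. The remaining points of the sets $B_j$ are fixed in turn.
\begin{itemize}
\item The point $a$ is the only point of $Q_1$ to the left of $p^+$.
\item The point $b$ is the only point of $Q_2$ to the right of $p^-$.
\item Each later term of \eqref{eq:path} is the only point of $Q_3$, apart from earlier terms, that forms an increasing pair with its predecessor.\qedhere
\end{itemize}
\end{proof}

\subsection{Random Permutations}
We can now prove the main result.

\begin{thm}\label{thm:main}
Fix a permutation $\sigma$ and a nonempty finite simplicial complex $K$. Let $\pi$ be a uniformly random permutation of length $n$. With probability tending to $1$ as $n\to\infty$, one of the following holds.
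\begin{enumerate}[(i)]
\item $\sigma=1$ and $\pi$ has opposing adjacencies.
\item For some $d\ge n-n^{2/3}$, the complex $\Sigma^dK$ is a homotopy retract of $\Delta(\sigma,\pi)$. Moreover, the direct sum of $\lceil\exp(n^{1/30})\rceil$ copies of $\widetilde H_*(\Sigma^dK;\mathbb Z)$ is a direct summand of $\widetilde H_*(\Delta(\sigma,\pi);\mathbb Z)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\pi=\pat(\Pi)$, where $\Pi$ consists of $n$ independent uniform points in the unit square. Reversal is an automorphism of $\mathcal P$. So when $\sigma=1$ it suffices to treat permutations with no decreasing bond.

\emph{Step 1: the bonds.} Fix $\varepsilon>0$. Call two points \emph{close} if both their coordinates differ by at most $\omega/n$. Mark all close pairs, or only the increasing ones if $\sigma=1$. The expected number of bonds that are not close is at most
\[\binom n2\int_{\omega/n}^1 8z(1-z)^{n-2}\,dz\le4(\omega+1)e^{-\omega}+o(1).\]
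The expected number of close pairs is at most $2\omega^2$. The expected number of overlapping close pairs is $o(1)$. The expected number of pairs of close pairs that are within $\delta$ in one coordinate is $O(\omega^4\delta)+o(1)$.

So there are constants $\omega$, $r_0$ and $\delta<1/40$ such that the following holds with probability at least $1-\varepsilon$. Every bond is close. There are at most $r_0$ marked pairs, and they are disjoint. In each coordinate, their midpoints are at distance at least $\delta$ from each other and from $0$ and $1$.

For $r\le r_0$, the expected number of ways to choose $r$ disjoint close pairs is at most $(2\omega^2)^r$. By a union bound, it therefore suffices to fix any $r$ such separated pairs, take the other $n-2r$ points uniformly at random, and find a design containing these pairs with probability $1-o(1)$, uniformly in their locations.

\emph{Step 2: finding a design.} Put $w=n^{-1/2}/\log n$. In each direction, take \emph{fixed} strips of width $w$ along the two edges of the square and centred on each marked pair. Add further fixed strips so that consecutive ones are between $\delta/2$ and $1/20$ apart. These will be the strips with even index.

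Midway between each two consecutive fixed strips, put $\lfloor\sqrt n\rfloor$ disjoint strips of width $w$ side by side. The $j$-th \emph{trial} uses the $j$-th of these, in every such place, as the strips with odd index. Increasing piecewise linear maps of the axes carry the strips of a trial affinely onto the $I_i$ and $J_j$. Only finitely many designs arise, and the design is the same in all trials.

A trial \emph{succeeds} if the windows are as in Lemma~\ref{lem:design} and every box has as many fences as in Lemma~\ref{lem:fence}.

The success of one or two trials depends only on the points in a region of area $O(w)$. On that region we may replace the random points by a Poisson process, at a cost of $O(w)$ in total variation. Let $m$ be the number of unmarked design points. The windows have total area $O(w^2)=o(1/n)$, so they are as required with probability $\Theta((nw^2)^m)=\Theta((\log n)^{-2m})$.

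Given the contents of the windows, the boxes and their translates $R^+$ are disjoint from each other and from the windows. Each has mean $\Omega(nw)$. By Lemma~\ref{lem:fence}, with probability bounded away from zero, each box has at least $c2^{n^{1/27}}$ fences as described there.

Now consider two different trials. They share only the windows formed by two fixed strips, and these contain no random point with probability $1-o(1)$. The boxes of one trial and their translates miss the windows of the other. They meet the boxes and translates of the other in area $O(w^2)$, which is also empty with probability $1-o(1)$. Hence the probability that both trials succeed is $1+o(1)$ times the product of their probabilities. The expected number of successes is $\Omega(\sqrt n/(\log n)^{2m})$, which tends to infinity. By Chebyshev's inequality, some trial succeeds with probability $1-o(1)$.

\emph{Step 3: conclusion.} With probability $1-o(1)$, the set $\Pi$ is spread, every strip of width $1/15$ contains at most $n/10$ points, and $\Pi$ has no monotone subset of size $3\sqrt n$.

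Take a successful trial and choose one fence for each gap. The resulting set $U$ contains every bond of $\Pi$ and meets every strip of the trial. So Lemma~\ref{lem:spread} gives (S5), and $U$ is a $\lambda$-system by Lemma~\ref{lem:design}. The posts of a fence are decreasing, so $|F|=O(\sqrt n)$. By Proposition~\ref{prop:system} and Lemma~\ref{lem:test}, $\Sigma^dK$ is a homotopy retract of $\Delta(\sigma,\pi)$ for some $d=n-O(\sqrt n)$.

Now vary the fence in one gap, keeping the others fixed. This gives at least $c2^{n^{1/27}}$ systems. Any two distinct ones satisfy $F\not\subseteq U'$, since neither fence contains all the posts of the other. For large $n$, at least $\exp(n^{1/30})$ of them have the same value of $d$. By Proposition~\ref{prop:system}, the maps $\varrho'\iota$ between these induce the identity matrix on reduced homology. This gives the direct summand in (ii).

So (i) or (ii) holds with probability $1-O(\varepsilon)-o(1)$, and $\varepsilon$ was arbitrary.
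\end{proof}

\section{Applications}\label{sec:app}
We first check that case (i) of Theorem~\ref{thm:main} is a genuine exception. The proof is the argument of \cite{BJKM} for $\mu(1,\pi)=0$, read topologically.

\begin{lem}\label{lem:opp}
If $\pi$ has opposing adjacencies, then $\Delta(1,\pi)$ is contractible.
\end{lem}
\begin{proof}
We use induction on $|\pi|$. Obtain $\alpha$ from $\pi$ by deleting one point of an increasing bond, obtain $\beta$ by deleting one point of a decreasing bond, and obtain $\tau$ by making both deletions. Then $|\tau|\ge2$.

A pattern of $\pi$ that is not contained in $\alpha$ has an increasing bond, and so does a pattern of $\beta$ that is not contained in $\tau$. The corresponding statements hold for decreasing bonds. So every element of $(1,\pi)$ outside $(1,\alpha]\cup(1,\beta]$ has opposing adjacencies. So does every element of $(1,\alpha]\cap(1,\beta]$ outside $(1,\tau]$.

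By induction, the part of $(1,\pi)$ below any such element is contractible. Removing these elements from the top down therefore preserves the homotopy type, both of $(1,\pi)$ and of the intersection. Hence $(1,\pi)$ is homotopy equivalent to a union of two cones whose intersection is contractible.
\end{proof}

Taking $K$ to be a Moore space in Theorem~\ref{thm:main} shows that torsion is the rule.

\begin{cor}\label{cor:torsion}
Fix $\sigma$ and a finitely generated abelian group $\Gamma$. For all but a proportion $o(1)$ of the permutations $\pi$ of length $n$, either $\Delta(\sigma,\pi)$ is contractible, or one of its homology groups has $\Gamma^{\lceil\exp(n^{1/30})\rceil}$ as a direct summand. If $|\sigma|\ge2$, the first alternative can be omitted.
\end{cor}

The proportion of permutations with opposing adjacencies tends to $(1-1/e)^2$ \cite{BJKM}. Combining this with Lemma~\ref{lem:opp} and the case $\Gamma=\mathbb Z/2$ gives the following. Here a point counts as an empty wedge of spheres.

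\begin{cor}\label{cor:wedge}
Fix $\sigma$ and consider any one of the following properties of $\Delta(\sigma,\pi)$: it is contractible; it is homotopy equivalent to a wedge of spheres; its homology is torsion-free. The proportion of permutations $\pi$ of length $n$ with that property tends to $(1-1/e)^2$ if $\sigma=1$, and to $0$ otherwise.
\end{cor}

Finally, we return to normal occurrences. In the shellable intervals of \cite{SmiDes} they count the spheres in a wedge. However normality is defined, there are at most $n^{|\sigma|}$ normal occurrences. Taking $K=S^1\vee S^2$ shows that no such description extends to typical intervals.

\begin{cor}\label{cor:cells}
Fix $\sigma$. For almost all $\pi$ of length $n$, either $\Delta(\sigma,\pi)$ is contractible, or two consecutive Betti numbers of $\Delta(\sigma,\pi)$ are both at least $\exp(n^{1/30})$. In the latter case, every CW complex homotopy equivalent to $\Delta(\sigma,\pi)$ has at least that many cells in each of those two dimensions.
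\end{cor}

So if the second term of \eqref{eq:smith} vanishes on a typical noncontractible interval with fixed $\sigma$, it does so only through cancellation between Betti numbers far larger than the first term. Our methods do not rule out such cancellation.

\begin{que}
For fixed $\sigma$, is $\mu(\sigma,\pi)\ne0$ for almost all $\pi$ such that $\Delta(\sigma,\pi)$ is not contractible?
\end{que}

By Corollary~\ref{cor:wedge}, a positive answer would show that the zeros of $\mu(1,\pi)$ have density exactly $(1-1/e)^2$. We have made no attempt to optimise the exponent $1/30$.

\begin{que}
Is the total Betti number of a typical noncontractible interval $[\sigma,\pi]$ exponential in $|\pi|$?
\end{que}

\end{document}
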